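# Driven Maps and Stable Periodic Clusters at Every Weak Coupling in Globally Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logistic maps coupled through their mean field are shown to have stable periodic states with any prescribed number $K\ge2$ of clusters, once the system is large enough. This holds for every chaotic value of the local parameter and every positive coupling below the riddling threshold, and so inside the turbulent phase. The number of such states grows faster than any power of the system size. The proof uses the cluster sizes to build a periodic mean field under which the associated driven map has arbitrarily many attracting responses.

---

Globally coupled maps (GCM) are among the simplest systems in which chaotic units produce ordered collective behavior (OCB). The basic example is a periodic cluster state, where the elements split into synchronized groups that move periodically. In Kaneko's numerical phase diagram [1], clusters appear at intermediate coupling, while weak coupling gives a turbulent phase without them.

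Parravano and Cosenza [2] proposed to decide whether a cluster state can occur by comparing the GCM with one periodically driven map. Their test is heuristic and is applied numerically, one period at a time. It predicts clusters in ranges of coupling that agree with [1]. Later work has a) extended the comparison and analyzed states of low period [3,4]; b) used the cluster size as a bifurcation parameter [5,6]; and c) found clusters inside the turbulent phase, in zones tuned to periodic windows of the local map [7,8]. These studies concern particular orbits, and they leave open for which parameters stable clusters exist at all. In this letter we prove that no tuning of the parameters is needed.

We consider the system
$$x^j_{t+1}=\theta f(x^j_t)+\epsilon H_t,\qquad H_t=\frac1N\sum_{j=1}^N f(x^j_t),\tag{1}$$
with $f(x)=1-rx^2$, $0<r\le2$ and $\theta=1-\epsilon\in(0,1)$, together with the driven map
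$$s_{t+1}=\theta f(s_t)+\epsilon L_t .\tag{2}$$

A periodic state of (1) is *stable* if all its $N$ multipliers have modulus below one. Perturbations that preserve its $K$ clusters follow a $K$-dimensional reduced map, which depends only on the fractions of elements in the clusters. Perturbations with zero sum inside one cluster are multiplied in each period by the *split multiplier* $\nu=\prod_t\theta f'(s_t)$ [9]. This is the multiplier of that cluster's orbit $s_t$ as a response of (2) to the drive $L_t=H_t$. The two kinds of perturbation span $\mathbb R^N$.

Call $r$ *chaotic* if $f$ cyclically permutes finitely many closed intervals (bands) with disjoint interiors, $0$ is interior to one of them, and every subinterval of their union $I$ has an iterate containing a whole band. This holds whenever $f$ is at most finitely renormalizable and all its cycles repel [10]. Such $r$ have positive measure, and they include almost every $r$ without an attracting cycle [11]. The *synchronized attractor* is $\{x^1=\dots=x^N\in I\}$.

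Let $\Lambda>0$ be the supremum of the Lyapunov exponents of cycles interior to the bands. Some such cycle is unstable to splitting when $\epsilon$ is below the riddling threshold [12]
$$\epsilon_c(r)=1-e^{-\Lambda}.\tag{3}$$

**Theorem.** *Let $r$ be chaotic and $0<\epsilon<\epsilon_c(r)$. Fix $K\ge2$, $\delta>0$ and $\bar p\in(0,1)$. There is $c>0$ such that, for all large $N$, system (1) has at least $cN^{K-1}$ stable periodic states with exactly $K$ clusters, no two related by a relabeling of the elements. These states stay within $\delta$ of the synchronized attractor in the maximum norm. Every cluster has at least $cN$ elements, and two of the fractions are within $\delta$ of $\bar p$ and $1-\bar p$.*

*Conversely, if $\epsilon>\epsilon_c(r)$ and no endpoint of a band is periodic, there is $\delta>0$ such that no stable periodic state stays within $\delta$ of the synchronized attractor, for any $N$.*

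If there is a single band, then $r>1.543$, and the fixed point gives $\epsilon_c\ge1-(\sqrt{1+4r}-1)^{-1}>0.4$. This range contains the turbulent couplings of [1]. For $r=2$ the theorem covers all $0<\epsilon<1/2$.

Most of the proof concerns two clusters $u,v$ with fractions $p$ and $q=1-p$. In the variables $m=pu+qv$ and $d=u-v$, their reduced map $T$ is
$$\begin{aligned}m'&=1-r(pu^2+qv^2)=f(m)-rpq\,d^2,\\ d'&=-\theta r(u^2-v^2)=-\theta r\,d\,[2m+(q-p)d].\end{aligned}\tag{4}$$
It sends the antidiagonal $u=-v$ into the diagonal $d=0$, on which $DT=\mathrm{diag}(f',\theta f')$. An orbit segment is *regular* if the map is locally invertible along it, that is, if $uv\ne0$ at each step.

From now on $r$ and $\epsilon<\epsilon_c$ are fixed. Only $p$ varies, in a small open interval $J$ near $\bar p$ whose closure avoids $0$, $1/2$ and $1$. We shall shrink $J$ finitely many times.

Steps a)–d) below construct two saddles of $T$, each of which holds one cluster together. Step e) connects them. Steps f) and g) close the connections into a stable orbit whose drive has many attracting responses, and step h) fills these responses with new clusters.

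Obtaining sinks from tangencies is due to Gavrilov and Shilnikov and to Newhouse [13]. A related use of a repeller in noninvertible maps appears in [14]. Clusters of small weight, and clusters on different phases of one cycle, appear in [6] and [7].

**a)** We need three facts about $f$.

First, every point $y$ interior to a band has regular preimages dense in $I$. Indeed, on any subinterval some $f^n-y$ changes sign, and every critical point of $f^n$ is an extremum.

Second, there is an interior periodic point $A$, of period $\ell$, with
$$\lambda=(f^\ell)'(A)<0,\qquad \mu=\theta^\ell\lambda<-1 .$$
By (3) there is one with $|\mu|>1$. It has homoclinic orbits passing through a pair of points $\pm x$ near $0$, by the first fact, and one of the two reverses orientation. If $\lambda>0$, replace $A$ by a cycle that follows this orbit once and spends a long time near $A$. We write $\mathcal W$ for the dense set of regular preimages of $A$ in $I$.

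Third, for every $\gamma>1$ there is $C$ such that, whenever $f^t$ is monotone on an interval $\Omega\subset I$ and $x\in\Omega$,
$$|(f^t)'(x)|\,|\Omega|\le C\gamma^t\,|f^t(\Omega)|.\tag{5}$$
To prove this, put $x_i=f^i(x)$ and $f^i(\Omega)=[a_i,b_i]$. Then
$$\frac{|(f^t)'(x)|\,|\Omega|}{|f^t(\Omega)|}=\prod_{i<t}\frac{2|x_i|}{|a_i|+|b_i|}.$$
Each factor is at most $2$, and at most $1+(b_i-a_i)/|x_i|$. Fix a small $\rho$. Intervals longer than $\rho^2$ cover $0$ in bounded time, so they occur for boundedly many $i<t$. The times with $|x_i|<\rho$ are separated by gaps that tend to infinity as $\rho\to0$, because $0$ is not periodic. All other factors are at most $1+\rho$, and (5) follows.

**b)** Next we find returns from the origin to itself that have the same form for every chaotic $r$. By (4), $T(zU,zV)$ is an invertible affine function of $(U^2,V^2)$. We use this pair, with either sign allowed, as coordinates for the image point.

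*There is a sequence of scales $z,\sigma\to0$ such that every point $(u,v)=\sigma(U',V')$, with $(U',V')$ bounded, is reached by a regular segment from the point with coordinates*
$$U^2=1+qD+o(1),\qquad V^2=1-pD+o(1),\qquad D=U'-V'.\tag{6}$$
*The errors are analytic in $(U',V',p)$ and tend to zero with all derivatives. The segments approach the synchronized attractor uniformly.*

Given a small $\rho>0$, let $n$ be the first $t$ for which $f^t$ has a zero $x_0$ within $\rho\,[\frac12+\frac1{t+2}]$ of $1-2\rho$. It exists by a), and $n\to\infty$ as $\rho\to0$. Put
$$x_t=f^t(x_0),\quad rz^2=1-x_0\le3\rho,\quad \sigma_t=-\theta^{t+1}rz^2(f^t)'(x_0),\quad e_t=\frac{\sigma_t}{2x_t}\ \ (t<n).$$

For $t<n$, none of $f^0,\dots,f^t$ vanishes within $\rho/(t+3)^2$ of $x_0$. One half of this neighborhood therefore has an image under $f^t$ of length at most $|x_t|$. By (5),
$$|e_t|\le C'(t+3)^2(\theta\gamma)^t,\qquad |\sigma_n|\le C'(n+3)^2(\theta\gamma)^n .$$
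Choose $\gamma<1/\theta$. For each fixed $t$ we have $e_t\to0$ as $\rho\to0$, since $f^t(1)\neq0$. Hence $\sum_t|e_t|\to0$ and $\sigma=\sigma_n\to0$.

Substituting $m_t=x_t+\sigma_ta_t$ and $d_t=\sigma_tb_t$ in (4) and summing backward gives
$$\begin{aligned}a_t&=\theta^{n-t}a_n-\sum_{i=t}^{n-1}\theta^{i-t}e_i\,(a_i^2+pq\,b_i^2),\\ b_t&=b_n-\sum_{i=t}^{n-1}e_ib_i\,[2a_i+(q-p)b_i].\end{aligned}\tag{7}$$
For bounded complex $(a_n,b_n,p)$, the right side is a contraction on a fixed ball in the supremum norm. Its fixed point has $a_0=o(1)$ and $b_0=b_n+o(1)$.

Now $pU^2+qV^2=1+\theta a_0$, $U^2-V^2=b_0$ and $b_n=D$. This gives (6), and Cauchy's estimates give the derivatives. The segment is regular because $u_t$ and $v_t$ equal $x_t[1+O(e_t)]$.

**c)** The point $(m,d)=(A,0)$ is a repeller of $g=T^\ell$, with multipliers $\lambda,\mu$ independent of $p$. The Poincaré–Dulac theorem [15] provides a chart $(\xi,\eta)$, analytic also in $p$ and tangent to $(m-A,d)$, in which
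$$g^n(\xi,\eta)=\big(\lambda^n(\xi+n\zeta\eta^k),\ \mu^n\eta\big),\qquad n\in\mathbb Z.\tag{8}$$
Here $\zeta(p)=0$ unless $\lambda=\mu^k$. In that case $k\ge3$, because both multipliers are negative. The diagonal is $\eta=0$.

By a), a regular inverse branch $\iota$ of an iterate of $T$ maps a neighborhood of the origin into the chart. We call $\eta\circ\iota$ the *height* and its level curves *horizontal*. The height of $z(U,V)$ is a nonzero constant times $z[U-V+o(1)]$, so the horizontal direction is close to $(1,1)$. On the diagonal, horizontal and *vertical* mean $\partial_m$ and $\partial_d$. Regular segments preserve both.

Call $D\ne0$ *admissible* if $w=f(\sigma D/2)\in\mathcal W$. Such $D$ are dense. The antidiagonal point $\sigma(D/2,-D/2)$ is then mapped regularly to $w$, and on to $A$. Following this path backward from $A$, and then applying (6), defines a *loop*
$$(U^2,V^2)=\Gamma(\xi,\eta,p),$$
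which is locally invertible in $(\xi,\eta)$.

The vertical at $w$ pulls back to the direction $(q,p)$ in $(U',V')$. Along this direction $D$ changes at the rate $q-p\ne0$. Therefore
$$\Gamma(0,0,p)=(1+qD,\,1-pD)+o(1),\qquad \partial_\eta\Gamma(0,0,p)\parallel(q,-p)+o(1).\tag{9}$$
Whenever a loop is used, its scale $z$ is first fixed sufficiently small.

**d)** *On some subinterval of $J$ there is a saddle cycle $Z$ of $T$ that contracts area, has split multipliers $0<|\nu_v|<1<|\nu_u|$, and has the following properties.*

*(i) An arc of its unstable manifold, with regular past, crosses the diagonal at a point $w(p)\in I$ with $w'(p)\ne0$. The arc is neither horizontal nor vertical there.*

*(ii) Its stable manifold contains an arc near the origin, with regular future, that is nowhere horizontal.*

*The same holds with $u$ and $v$ exchanged.*

By (9), choose a loop and $p_0\in J$ with $\Gamma_2(0,0,p_0)=0$. Then $\Gamma_1\approx1/p_0>0$ and $\partial_p\Gamma_2\ne0$. The point $z(U,V)$ is periodic if
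$$(U^2,V^2)=\Gamma\big(g^{-n}\iota(zU,zV),\,p\big).\tag{10}$$
For large $n$, the implicit function theorem gives solutions $U_n(V)$, $p_n(V)$ on a fixed complex disc around $V=0$. They converge to even functions of $V$. Differentiating the second equation at $V=0$ gives $p_n'(0)=\mu^{-n}[C+o(1)]$ with $C\ne0$. Thus $V$ is locally an analytic function of $p$.

In the chart the return map is $g^n\circ G$, where $G$ is the squaring of $(U,V)$ followed by $\Gamma^{-1}$. At $V=0$, squaring sends the horizontal direction to $(1,0)$, which is not parallel to $\partial_\eta\Gamma$. Hence $\partial_\xi G_1\ne0$.

By (8), the return map therefore stretches a graph of small slope through its fixed point by a factor of order $|\lambda|^n$. The image contains a graph across the chart, with slope $O(|\mu/\lambda|^n)$. This graph transform contracts holomorphic graphs $W(\xi)$ in the distance $\sup|W-\tilde W|/|\xi-\xi_Z|$, uniformly on the disc of $V$. Its invariant graph is thus holomorphic in $V$, and tends to a horizontal line as $n\to\infty$.

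At $V=0$ the cycle has one multiplier of order $\lambda^n$. The other is zero, with the nonhorizontal eigenvector $\partial_V$. The split multiplier $\nu_u$ has order $\mu^n$, while $\nu_v$ is $V$ times a nonzero factor. For small $V\ne0$ this proves everything except (i).

The invariant graph crosses the antidiagonal at some $d=d_n(V)\ne0$. In the limit $n\to\infty$, the height of the periodic point has nonzero derivative at $V=0$, while $p$ has zero derivative. By Cauchy's estimates, $d_n'(0)\ne0$ for large $n$. Hence $w=f(d_n/2)$ satisfies $w'(p)\neq0$. By (4), the image arc has direction close to $(p-q,2\theta)$ in $(m,d)$.

The past of the crossing point can fail to be regular only when it passes near the periodic point. At $V=0$ none of these passages has $v=0$, since locally the graph meets that line only at the periodic point. By analyticity the past is regular for all but countably many $V$. For $V\ne0$ this is an open condition, and (i) follows.

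**e)** Let $Z$ and $Z'$ be two such saddles on $J$. Parametrize the unstable manifold of $Z$ by $\tau$. Let $\Psi(\tau,p)$ be the unstable coordinate, near $Z'$, of a suitable iterate, so that a zero of $\Psi$ is a connection from $Z$ to $Z'$.

*Every subinterval of $J$ contains parameters with connections of each of three kinds:*

- *regular: the orbit is regular and $\Psi_\tau\ne0$;*
- *critical: $\Psi_\tau\ne0$, the variable $u$ vanishes at exactly one time, and that value of $u$ has nonzero derivative when the connection is continued in $p$;*
- *tangent: the orbit is regular, $\Psi_\tau=0$ and $\Psi_{\tau\tau}\Psi_p\ne0$.*

We first show that the unstable manifold can be aimed at any point near the origin. By (i), $w(p_0)\in\mathcal W$ for a dense set of $p_0$. Iterating the arc of (i) then gives a locally invertible map $Y(\tau,p)$ into the chart, with $Y(\tau_0,p_0)=0$ and $\partial_\tau Y_1\ne0$.

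For $X$ in a fixed neighborhood of the origin and large $n$, solve $Y(\tau,p)=g^{-n}\iota(X)$ for $(\tau,p)$. This makes $X$ a local coordinate on the $(\tau,p)$ plane, and $X$ lies on the unstable manifold at its own parameter $p(X)$. By (8), as $n\to\infty$, $p(X)$ tends to $p_0$ and the tangent at $X$ tends to the horizontal, with all derivatives in $X$.

It is therefore enough to find suitable arcs $\psi(X,p)=0$ of the stable set of $Z'$ near the origin:

- a regular connection needs a nonhorizontal arc;
- a critical one needs a nonhorizontal arc crossing $u=0$ transversally;
- a tangent one needs an arc on which the height has a nondegenerate extremum, that is, a nondegenerate zero of $(\psi,\partial_\xi\psi)$.

These conditions persist when $p$ is moved to one of the values $p_0$, and then under the convergence just described.

The arc of (ii) settles the regular case. Write it in the chart as $\xi=S(\eta,p)$, with $\eta$ near $\eta_0$. Its preimage under $g^n$ is
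$$\xi=S_n(\eta,p)=\lambda^{-n}\big[S(\mu^n\eta,p)-n\zeta(\mu^n\eta)^k\big].\tag{11}$$
These arcs shrink to $A$ and become vertical.

For the critical case, take a loop for which $\Gamma_1(0,0,p)$ changes sign in the given subinterval. By (9), for large $n$ and some $p$, the image of (11) under $\Gamma$ crosses $\Gamma_1=0$ transversally, with $\Gamma_2>0$. The corresponding arc has the form $V^2=\chi(U^2)$. It crosses $U=0$ in the direction $(1,0)$, which is not horizontal. All other steps of the connection are regular.

For the tangent case, let $h(\xi,\eta,p)$ be the height of $z(\sqrt{\Gamma_1},-\sqrt{\Gamma_2})$. As a function of $(U',V')$, this height is proportional to
$$\sqrt{1+qD}+\sqrt{1-pD}+o(1).\tag{12}$$
The main term has negative second derivative in $D$ and a maximum at $D=1/p-1/q$. So for all $D$ in an interval away from zero, the derivative of (12) along $(q,p)$ at $(D/2,-D/2)$ has a simple zero $p=p_1(D)$ in the given subinterval. For admissible $D$, this says that $h_\eta(0,0,p)$ changes sign at $p_1$. There $h_\xi\ne0$, by regularity.

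We claim that the loop can be chosen with $h_{\eta\eta}(0,0,p_1)\ne0$. The axis $\xi=0$ is invariant to second order, since $k\ge3$. Pulled back to $x\in\mathcal W$, it has the form $m=x+pq\,\kappa(x)d^2+O(d^3)$, and (4) gives
$$\theta^2f'(x)^2\,\kappa(f(x))=f'(x)\,\kappa(x)-r .\tag{13}$$
Because $\lambda\ne\mu^2$, this determines $\kappa$ on $\mathcal W$ independently of $p$. There are two possibilities.

Suppose that $\kappa$ is unbounded on every interval. At $p=p_1(D)$, the horizontal curve through the starting point is carried to a curve with vertical tangent at $w=f(\sigma D/2)$. Its coefficient $\hat\kappa(D)$ is continuous in $D$, and $h_{\eta\eta}=0$ would mean $\kappa(w)=\hat\kappa(D)$. This must fail for some admissible $D$.

Suppose instead that $\kappa$ is bounded on some interval. That interval contains a regular preimage of $0$, so $\kappa$ is bounded near $0$ by (13). One more use of (13) shows that $\sigma^2\kappa(w)$ stays bounded as $z\to0$. Up to third order, the pulled-back axis is
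$$pU'^2+qV'^2+rpq\,\theta^2\sigma^2\kappa(w)\,(U'^2-V'^2)^2=\text{const}.$$
Parametrized by $U'-V'$, it has bounded first and second derivatives at the antidiagonal. The second derivative of (12) along it is then negative for small $z$. The claim is proved.

Before choosing this loop, shrink the subinterval so that $S_{\eta\eta}(\eta_0,p)$ either has constant sign or vanishes identically. Since $h_\eta$ changes sign, there are parameters tending to $p_1$ as $n\to\infty$ at which $h$, restricted to (11), has a critical point at $\eta=\mu^{-n}\eta_0$. If this point were degenerate for all large $n$, then
$$\partial_\eta^2S_n=(\mu^2/\lambda)^n\big[S_{\eta\eta}(\eta_0,p)-n\zeta k(k-1)\eta_0^{k-2}\big]$$
would converge to $-h_{\eta\eta}/h_\xi\ne0$. But this sequence tends to zero when $\lambda=\mu^k$, and otherwise it vanishes or alternates in sign. So a nondegenerate extremum exists, and e) is proved.

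**f)** We now prepare the responses of the driven map. Let $M\ge K$ be prime, and let $\varphi_a(x)=ax^2(1-x)^2$. The function $a\mapsto\varphi_a^M(\frac12)-\frac12$ vanishes at $a=8$ with slope $1/16$, and equals $-\frac12$ at $a=16$. Hence the critical point $\frac12$ has period $M$ for some $a\in(8,16)$.

Put $F_B(x)=Bx(1-x)$. If $B_2=-a/B_1^2$ and $B_1\to\infty$, then $F_{B_2}\circ F_{B_1}\to\varphi_a$. So there is an open rectangle $\mathcal B$ of pairs $(B_1,B_2)$ on whose closure $F_{B_2}\circ F_{B_1}$ has both an attracting fixed point at $0$ and an attracting cycle of period $M$.

Take a saddle $Z_1$ from d). Inside its parameter interval take a second saddle $Z_2$, with $u$ and $v$ exchanged. Write
$$\alpha=\nu_u(Z_1),\qquad \beta=\nu_u(Z_2),\qquad \omega=-\frac{\ln|\beta|}{\ln|\alpha|}.$$
The construction in d) lets $\beta\to0^-$ while the other three split multipliers converge. The function $\omega(p)$ is analytic and tends to infinity. We can therefore choose $p$ with $-1<\beta<0$, $\omega$ irrational, and
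$$|\nu_v(Z_2)|\,|\nu_v(Z_1)|^{\omega}<1.\tag{14}$$

Shrink $J$ around this $p$. Then for every $p\in J$, any $C_1,C_2\ne0$ and all large $n$, there are integers $j_1,j_2=n+O(1)$ and $i_1,i_2=\omega n+O(1)$ with
$$\big(C_1\beta^{j_1}\alpha^{i_1},\ C_2\beta^{j_2}\alpha^{i_2}\big)\in\mathcal B.\tag{15}$$
To see this, take the $i$'s even and fix the signs by the parities of the $j$'s. The moduli can be matched because a fixed number of consecutive multiples of $2\omega$ is sufficiently dense modulo $2$. This remains true for nearby $\omega$.

By e), choose a regular connection from $Z_2$ to $Z_1$, and shrink $J$ so that it persists. Then choose a critical connection from $Z_1$ to $Z_2$, at some $p_c\in J$. When (2) is driven by the mean field of an orbit of $T$, the deviation $y_t=s_t-u_t$ obeys
$$y_{t+1}=-\theta r\,(2u_ty_t+y_t^2).\tag{16}$$

Let $R_{ij}$ be the composition of these maps along the critical connection, extended by $i$ turns into the past near $Z_1$ and $j$ turns into the future near $Z_2$. The limit
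$$\Phi(y)=\lim_{i,j\to\infty}\beta^{-j}R_{ij}(\alpha^{-i}y)=\Phi_1y+\Phi_2y^2+\cdots$$
exists uniformly for small complex $y$ and $p$ near $p_c$. Indeed, $y_t$ and the distance to the saddles decay exponentially at both ends, so the relative errors are summable.

At $p_c$ exactly one of the maps (16) is a pure square, so $\Phi_1=0$ and $\Phi_2\ne0$. For nearby $p\ne p_c$ we have $\Phi_1\ne0$. In the variable $x=-\Phi_2y/\Phi_1$, the map $\Phi$ becomes
$$x\mapsto\Phi_1\,[\,x(1-x)+O(\Phi_1)\,].\tag{17}$$
Shrink $J$ to an interval beside $p_c$ on which this error is too small to affect the attracting orbits that define $\mathcal B$. Finally, choose a tangent connection from $Z_2$ to $Z_1$ at some $p_*\in J$.

**g)** We look for a periodic orbit with the itinerary
$$Z_1\xrightarrow{\text{critical}}Z_2\xrightarrow{\text{regular}}Z_1\xrightarrow{\text{critical}}Z_2\xrightarrow{\text{tangent}}Z_1 ,$$
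which makes $j_1,i_1,j_2,i_2$ turns at the successive saddles. We also require its Jacobian over one period to have zero trace.

Near each saddle, use coordinates whose axes are the invariant manifolds. By Shilnikov's lemma [16], a long passage is determined by its initial stable coordinate and its final unstable coordinate. The other two end coordinates are exponentially small in the number of turns, together with their derivatives, including those in $p$. Consequently the Jacobian of a passage is a nonzero scalar times a matrix exponentially close to the projection on the unstable axis.

The unknowns are these eight coordinates and $p$. Divide the trace by the four scalars. Up to exponentially small terms, four equations give the stable coordinates explicitly, and the other five read
$$\Psi^{(1)}=\dots=\Psi^{(4)}=0,\qquad \Psi^{(1)}_\tau\Psi^{(2)}_\tau\Psi^{(3)}_\tau\Psi^{(4)}_\tau=0 .$$
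Here $\Psi^{(l)}(\tau_l,p)$ belongs to the $l$th connection. By e), this system has a nondegenerate solution at $p_*$. The implicit function theorem gives the periodic orbit for large $n$, at a parameter exponentially close to $p_*$. Cut at the middle of each passage, the orbit is exponentially close to the four connections.

Now follow (16) around this orbit. On the regular and tangent pieces $y_t$ is exponentially small, so these pieces act linearly, with relative error $o(1)$. Each critical piece contributes $\Phi$. After a linear rescaling, the return map of (2) near $u$ is therefore $C^1$ close to
$$(a_2\Phi)\circ(a_1\Phi),\qquad a_l=C_l'\,\beta^{j_l}\alpha^{i_l}.$$
The constants $C_1',C_2'$ depend only on the regular and tangent connections, and they are nonzero because those orbits are regular.

Use (15) to choose the numbers of turns so that $(\Phi_1a_1,\Phi_1a_2)\in\mathcal B$. By (17), the response $u$ attracts, so $|\nu_u|<1$. The return map also has an attracting cycle of period $M$.

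As $n\to\infty$, the other split multiplier $\nu_v$ tends to zero by (14). The determinant of the reduced Jacobian tends to zero because both saddles contract area. Its trace is zero, so both its multipliers tend to zero. The two-cluster state is therefore stable.

Every piece of this orbit approaches the synchronized attractor as the scales $z$ of the loops decrease. The cycle of period $M$ stays arbitrarily close to $u$ when $\Phi_1$ is small.

**h)** Place $K-2$ further clusters, with fraction zero, on different points of that cycle. They are distinct from $u$ and $v$, which are fixed points of the return map of (2).

The reduced $K$-cluster Jacobian is then block triangular. Its multipliers are those of the two-cluster state and those of the attracting responses. So all reduced and split multipliers have modulus below one.

The periodic orbit, its stability and the distinctness of its clusters persist under small changes of the fractions. They hold, in particular, on an open set of fractions that are all bounded away from zero. For large $N$ this set contains at least a constant times $N^{K-1}$ vectors $(N_1/N,\dots,N_K/N)$, and a relabeling identifies at most $K!$ of them. This proves the first part of the theorem.

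For the converse, suppose that no endpoint of a band is periodic. Every endpoint then eventually enters the interior of a band. Hence every cycle of $f$ close to $I$ is interior to the bands. Such a cycle cannot attract, which excludes stable synchronized states.

Suppose there were nonsynchronized periodic states, with any sizes $N$, converging to the synchronized attractor. Two distinct elements of such a state satisfy $\prod_t\theta r\,|x_t^1+x_t^2|=1$ over a period. A weak limit of their empirical distributions is an $f$-invariant measure on $I$. By upper semicontinuity, $\ln|\theta f'|$ has nonnegative mean for this measure. So some ergodic component has Lyapunov exponent at least $-\ln\theta>\Lambda$.

For a smooth interval map with nonflat critical points, a positive exponent of an ergodic measure is a limit of exponents of cycles lying arbitrarily close to its support [17]. This contradicts the definition of $\Lambda$ and completes the proof. ∎

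To summarize, for mean-field coupling of chaotic logistic maps, periodic OCB with any number $K\ge2$ of clusters exists at every coupling below the riddling threshold. Near the synchronized attractor this threshold is sharp, except possibly when an endpoint of a band is periodic. The fractions that admit a stable two-cluster state contain an open dense subset of $(0,1)$. Since $K$ is arbitrary, the number of inequivalent periodic attractors grows faster than any power of $N$.

The result concerns existence and stability. It gives no bounds on the periods or on the required $N$, the $K-2$ added clusters hold small fractions, and quasiperiodic states are not treated. The basins may be very small, which is compatible with the absence of these states from simulations. It does follow that, in large systems, the turbulent phase cannot be characterized by the absence of periodic cluster attractors.
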